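\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}
\title{Character Degrees over Cyclic Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Navarro and Tiep have conjectured that every character induced from a cyclic subgroup $H$ of a finite group $G$ has an irreducible constituent whose degree divides $|G:H|$. We prove this for all $G$ and $H$ up to a fixed finite set of primes. There is an absolute constant $c$ such that a single constituent has the required divisibility at all primes above $c$, and at one further prime which may be chosen freely. In particular the conjecture holds whenever $|H|$ has at most one prime divisor $\leq c$. The full conjecture is reduced to a property of finitely many simple groups, which we do not verify. The proof depends on the classification of finite simple groups.
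\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be an abelian subgroup of a finite group $G$. If $H$ is normal, a classical theorem of It\^o (\cite{Is}, (6.15)) says that all irreducible character degrees of $G$ divide $|G:H|$. Without normality this fails already for a subgroup of order $2$ in $S_3$. Navarro and Tiep have proposed the following substitute\footnote{This is their Conjecture A. We quote it from \cite{Lee}, Section 4, and have not seen their paper.}.

\begin{conj}
Let $H$ be a cyclic subgroup of a finite group $G$, and let $\theta\in\Irr(H)$. Then $\theta^G$ has an irreducible constituent $\chi$ such that $\chi(1)$ divides $|G:H|$.
\end{conj}

Since $\theta^G$ has degree $|G:H|$, for each single prime $\ell$ some constituent satisfies $\chi(1)_\ell\leq |G:H|_\ell$. The problem is to find one constituent which serves all primes at once.

The closest earlier result known to us is due to Lee \cite{Lee}. Lee proves Wilde's conjecture \cite{Wi} that $\chi(g)\neq0$ forces $o(g)\chi(1)$ to divide $|G|$, and draws the following consequence (\cite{Lee}, Proposition 4.4). Put $d=o(\theta)/\mathrm{rad}(o(\theta))$, and let $b$ be the product of the numbers $\ell-1$ over the primes $\ell$ dividing $|H|$ but not $o(\theta)$. Then for every prime $p$ some constituent of $\theta^G$ has degree dividing
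\[|G:H|\cdot d_{p'}\cdot\gcd(d_p,b).\]
This settles the conjecture if $o(\theta)$ is squarefree, and also if $o(\theta)$ has the same prime divisors as $|H|$ and only one of them is repeated. In general the extra factor involves arbitrarily many, arbitrarily large primes. The obstacle is that $\theta^G$ may vanish on all generators of $H$.

We confine the possible failure to a set of primes which does not depend on $G$, $H$ or $\theta$.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be a finite group, $H\leq G$ cyclic, $\theta\in\Irr(H)$, and $p$ a prime. Then $\theta^G$ has an irreducible constituent $\chi$ such that
\[\chi(1)_\ell\leq|G:H|_\ell\qquad\text{for $\ell=p$ and for all primes $\ell>c$.}\]
In particular, the conjecture holds for every $G$ if at most one prime $\leq c$ divides $|H|$.
\end{theorem}

Behind this theorem lies a condition on simple groups. We write $\Irr(X|\delta)$ for the set of irreducible characters of $X$ whose restriction contains $\delta$, and $o_\alpha(\psi)$ for the length of the orbit of a character $\psi$ under an automorphism $\alpha$.

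\begin{defi}[\textbf{Admissible group}]\label{adm}
Let $S$ be a non-abelian simple group with Schur cover $X$. We call $S$ \emph{admissible} if the following holds. Whenever $Z(X)\leq D\leq X$ with $D/Z(X)$ cyclic, $\alpha\in\Aut(X)$ centralizes $D/Z(X)$, and $\delta\in\Irr(D)$ is $\alpha$-invariant, there is a character $\psi\in\Irr(X|\delta)$ such that
\begin{equation}\label{div}
\psi(1)\,o_\alpha(\psi)\ \text{ divides }\ |X:D|.
\end{equation}
\end{defi}

For any given $S$ this is a finite computation. We will prove two statements.

\begin{theorem}\label{red}
Let $\pi$ be a set of primes and $G$ a finite group. Assume that every non-abelian simple section of $G$ is admissible or has order divisible by at most one prime in $\pi$. Let $Z\leq Z(G)$ and $Z\leq H\leq G$ with $H/Z$ cyclic, and let $\theta\in\Irr(H)$. Then there is $\chi\in\Irr(G|\theta)$ such that $\chi(1)_\pi$ divides $|G:H|$.
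\end{theorem}

\begin{theorem}\label{simple}
All but finitely many non-abelian finite simple groups are admissible. In particular this holds for $PSL_2(q)$ whenever $q\geq5$ and $q\neq9$.
\end{theorem}

Theorem \ref{main} follows at once: choose $c$ at least as large as every prime dividing the order of a non-admissible simple group, and take $Z=1$ and $\pi=\{p\}\cup\{\ell:\ell>c\}$. Taking for $\pi$ the set of all primes, and using Dickson's list of the subgroups of $PSL_2(q)$, we also get

\begin{cor}\label{cor}
\begin{enumerate}
\item There is a finite set of simple groups whose admissibility implies the conjecture for all finite groups.
\item The conjecture holds for $G$ if every non-abelian composition factor of $G$ is a group $PSL_2(q)$ with $q$ not a power of $9$.
\end{enumerate}
\end{cor}

We do not prove the full conjecture. The finite set left over by our arguments includes the sporadic groups and some alternating groups and groups of Lie type. We have not determined it, nor a value for $c$. For the same reason, Lee's result covers some cases with small primes which ours does not.

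Theorem \ref{red} is proved by standard Clifford theory, and we claim no priority for that kind of reduction or for the solvable case. The main point is Theorem \ref{simple}. For groups of Lie type we first find a constituent of a Gelfand--Graev character which satisfies (\ref{div}). We then show that, apart from rank one, its degree is so large that its restriction to $D$ contains every character allowed by the centre. Wilde's conjecture is not needed.

\section{Reduction to simple groups}

We begin with an elementary way of producing short orbits.

\begin{lemma}\label{orbit}
Let $A$ be an abelian transitive permutation group on a finite set $\Omega$, and let $\gamma$ be a permutation of $\Omega$ normalizing $A$. Then $\gamma$ has an orbit whose length divides $|\Omega|$.
\end{lemma}
\begin{proof}
Since $A$ is regular, we may identify $\Omega$ with $A$, and then $\gamma$ is an affine map. It is a direct product of affine maps of the Sylow subgroups, so we may assume that $A$ is an $\ell$-group. The $\ell'$-part of $\gamma$ fixes a point, namely the average of any of its orbits. The $\gamma$-orbit of this point has $\ell$-power length at most $|A|$.
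\end{proof}

In the next two lemmas we work in the following situation:
\begin{itemize}
\item[$(*)$] $G=EH$ with $E\trianglelefteq G$ and $H$ abelian, $Z\leq H\cap Z(G)$, the group $G/EZ$ is cyclic, and $\theta\in\Irr(H)$.
\end{itemize}
Note that $|G:H|=|E:E\cap H|$.

\begin{lemma}\label{cliff}
Assume $(*)$.
\begin{enumerate}
\item If $\chi\in\Irr(G)$ lies over $\psi\in\Irr(E)$, then $\chi(1)=\psi(1)|G:G_\psi|$, and $\chi$ vanishes outside the inertia group $G_\psi$.
\item Every $\psi\in\Irr(E|\theta_{E\cap H})$ lies under some $\chi\in\Irr(G|\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G_\psi$ contains $EZ$ and is therefore normal in $G$. As $Z$ is central and $G_\psi/EZ$ is cyclic, all members of $\Irr(G_\psi|\psi)$ extend $\psi$. Now (1) follows from the Clifford correspondence. Part (2) holds because $(\theta^G)_E=(\theta_{E\cap H})^E$.
\end{proof}

The combination of a non-zero character value with the integrality of central characters in the next proof is also used in \cite{Lee}, Proposition 4.4.

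\begin{lemma}\label{oneprime}
Assume $(*)$, and let $p$ be a prime. Then there is $\chi\in\Irr(G|\theta)$ such that $\chi(1)_\ell\leq|G:H|_\ell$ for $\ell=p$ and for all primes $\ell$ not dividing $|E\cap H|$.
\end{lemma}
\begin{proof}
Let $\omega$ be the set of primes not dividing $|E\cap H|$. Choose $g\in H$ generating $G$ modulo $EZ$, and let $y$ be the $\omega$-part of $g$. Every conjugate of $y$ has the form $y^e$ with $e\in E$. If $y^e\in H$, then $y^{-1}y^e$ is an $\omega$-element of $E\cap H$, so $y^e=y$. Hence
\[\theta^G(y)=|C_G(y):H|\,\theta(y).\]
Let $v$ be an extension of the $p$-adic valuation to the algebraic numbers. Then some irreducible constituent $\chi$ of $\theta^G$ satisfies $v(\chi(y))\leq v(|C_G(y):H|)$. Since $|G:C_G(y)|\chi(y)/\chi(1)$ is an algebraic integer, we get $\chi(1)_p\leq|G:H|_p$.

Let $\psi\in\Irr(E)$ lie under $\chi$. As $\chi(y)\neq0$, Lemma \ref{cliff} gives $y\in G_\psi$, so no prime in $\omega$ divides $|G:G_\psi|$. For $\ell\in\omega$ it follows that $\chi(1)_\ell=\psi(1)_\ell\leq|E|_\ell=|G:H|_\ell$.
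\end{proof}

Next we pass from a simple group to its direct powers.

\begin{lemma}\label{power}
Let $S$ be admissible, and let $Y=X_1\times\dots\times X_k$ be a product of copies of its Schur cover. Let $Z(Y)\leq D\leq Y$ with $D/Z(Y)$ cyclic. Assume that $\sigma\in\Aut(Y)$ permutes the $X_i$ transitively, centralizes $D/Z(Y)$ and fixes $\delta\in\Irr(D)$. Then there is $\psi\in\Irr(Y|\delta)$ such that $\psi(1)o_\sigma(\psi)$ divides $|Y:D|$.
\end{lemma}
\begin{proof}
Let $D_i$ be the projection of $D$ to $X_i$, and put $m=|D:Z(Y)|$. The $D_i$ are permuted transitively by $\sigma$, so each $D_i/Z(X_i)$ is cyclic of order $m$. Thus $\widetilde D=D_1\times\dots\times D_k$ is abelian and contains $D$ with index $m^{k-1}$. Apply Lemma \ref{orbit} to the action of $\Irr(\widetilde D/D)$ on $\Irr(\widetilde D|\delta)$ by multiplication. We obtain an extension $\varepsilon=\varepsilon_1\times\dots\times\varepsilon_k$ of $\delta$ such that $b=o_\sigma(\varepsilon)$ divides $m^{k-1}$. Put $\tau=\sigma^b$.

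From each $\tau$-orbit on the factors choose one factor $X_i$, and let $k_i$ be the length of that orbit. Then $\tau^{k_i}$ acts on $X_i$, centralizes $D_i/Z(X_i)$ and fixes $\varepsilon_i$. By admissibility it has an orbit $\Omega_i\subseteq\Irr(X_i|\varepsilon_i)$, consisting of characters of degree $f_i$ say, such that $f_i|\Omega_i|$ divides $|S|/m$. Transporting these orbits by powers of $\tau$, we obtain $\Omega_j$ and $f_j$ for all $j$.

The set $\Omega=\Omega_1\times\dots\times\Omega_k\subseteq\Irr(Y|\delta)$ is $\tau$-stable. The direct product of the cyclic groups induced on the $\Omega_j$ is transitive on $\Omega$ and normalized by $\tau$. By Lemma \ref{orbit} there is $\psi\in\Omega$ with $o_\tau(\psi)$ dividing $|\Omega|$. Then $\psi(1)o_\sigma(\psi)$ divides $b\prod_jf_j|\Omega_j|$, which divides $m^{k-1}(|S|/m)^k=|Y:D|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
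Note that $H$ is abelian. We use induction on $|G:Z|$, the case $G=Z$ being trivial. Let $N/Z$ be a minimal normal subgroup of $G/Z$, and put $M=NH$.

\medskip\noindent\emph{Case 1: $M=G$.}
If $N/Z$ is an abelian $p$-group, then $N$ is nilpotent. Its Sylow $p$-subgroup $E$ satisfies $(*)$, and Lemma \ref{oneprime} gives the assertion.

Otherwise $N/Z\cong S^k$ with $S$ non-abelian simple. Then $E=N'$ is a perfect central extension of $S^k$ with $N=EZ$ and $Z(E)=E\cap Z$, and again $(*)$ holds. The numbers $|E|$ and $|S|$ have the same prime divisors. If at most one of these is in $\pi$, we are done by Lemma \ref{oneprime}.

So let $S$ be admissible, and write $H=Z\langle g\rangle$. The universal central extension of $E$ is a group $Y$ as in Lemma \ref{power}, and conjugation by $g$ lifts to an automorphism $\sigma$ of $Y$. It is transitive on the factors, since $N/Z$ is minimal normal and $G=N\langle g\rangle$. Let $D$ be the preimage of $E\cap H$, and let $\delta$ be the inflation of $\theta_{E\cap H}$ to $D$. Since $g$ centralizes $E\cap H$, Lemma \ref{power} applies. The resulting character $\psi$ lies over $\delta$, so it is trivial on the kernel of $Y\to E$. Thus $\psi\in\Irr(E|\theta_{E\cap H})$, and $\psi(1)|G:G_\psi|$ divides $|Y:D|=|G:H|$. Now use Lemma \ref{cliff}.

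\medskip\noindent\emph{Case 2: $M<G$.}
By induction there is $\xi\in\Irr(M|\theta)$ with $\xi(1)_\pi$ dividing $|M:H|$. Let $\psi\in\Irr(N)$ lie under $\xi$, put $I=G_\psi$, and let $\eta\in\Irr(I\cap M|\psi)$ be the Clifford correspondent of $\xi$.

By \cite{Is}, (11.28), the character triple $(I,N,\psi)$ is isomorphic to a triple $(I^*,Z^*,\psi^*)$ with $Z^*\leq Z(I^*)$. The group $I\cap M$ corresponds to a subgroup $H^*$ with $H^*/Z^*$ cyclic, and $\eta$ to a linear character of $H^*$. Since $I^*/Z^*\cong I/N$ is a proper section of $G/Z$, the induction hypothesis applies to $I^*$. Translating back, we get $\rho\in\Irr(I|\eta)$ such that $(\rho(1)/\eta(1))_\pi$ divides $|I:I\cap M|$.

The character $\chi=\rho^G$ is irreducible. It lies over $\eta$, hence over $\eta^M=\xi$, hence over $\theta$. Finally, $\chi(1)_\pi$ divides
\[|G:I|\,|I:I\cap M|\,\eta(1)=|G:M|\,\xi(1),\]
and therefore it divides $|G:H|$.
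\end{proof}

It remains to prove Theorem \ref{simple}. By the classification, we only have to consider alternating groups and groups of Lie type. From now on $X$, $D$, $\alpha$ and $\delta$ are as in Definition \ref{adm}, and we put
\[Z=Z(X),\qquad\lambda=\delta_Z.\]
One case can be disposed of immediately.

\begin{lemma}\label{pcase}
If $\lambda=1$ and $D/Z$ has prime power order, then some $\psi\in\Irr(X|\delta)$ satisfies (\ref{div}).
\end{lemma}
\begin{proof}
Apply Lemma \ref{oneprime} to $G=S\rtimes\langle\alpha\rangle$, $E=S$, $H=(D/Z)\times\langle\alpha\rangle$ and $\theta=\delta\times1$. We obtain $\chi$ over $\delta$ with $\chi(1)$ dividing $|X:D|$. Some irreducible constituent $\psi$ of $\chi_S$ lies over $\delta$, and $\chi(1)=\psi(1)o_\alpha(\psi)$ by Lemma \ref{cliff}.
\end{proof}

\section{Proof for the alternating groups}

Let $\widetilde S_n$ be a double cover of $S_n$ containing $X=2.A_n$. For $\chi\in\Irr(\widetilde S_n)$ put $B(\chi)=n!/\chi(1)$, which is an integer. We recall the degree formulas (see \cite{JK} and \cite{HH}).
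\begin{itemize}
\item If $\chi$ is the character of $S_n$ labelled by a partition $\mu$, then $B(\chi)$ is the product of the hook lengths of $\mu$.
\item If $\chi$ is a spin character labelled by a partition $\mu$ with $l$ distinct parts, then
\begin{equation}\label{bar}
2^{\lfloor(n-l)/2\rfloor}B(\chi)=\prod_i\mu_i!\,\prod_{i<j}\frac{\mu_i+\mu_j}{\mu_i-\mu_j}.
\end{equation}
This is the product of the bar lengths of $\mu$. Those in row $i$ are the numbers $1,\dots,\mu_i$, with $\mu_i-\mu_j$ replaced by $\mu_i+\mu_j$ for each $j>i$.
\end{itemize}

\begin{prop}\label{alt}
$A_n$ is admissible for all sufficiently large $n$.
\end{prop}
\begin{proof}
Let $h\in A_n$ generate $D/Z$, let $m$ be its order, and let $w$ be the number of primes dividing $m$. The sum of these primes is at most $n$, so $w\leq\sqrt{2n}$.

It suffices to find $\chi\in\Irr(\widetilde S_n|\delta)$ such that $4m$ divides $B(\chi)$. Indeed, let $\psi$ be an irreducible constituent of $\chi_X$ over $\delta$. Since $o_\alpha(\psi)\leq2$, the number $\psi(1)o_\alpha(\psi)$ divides $2\chi(1)$, which then divides $n!/2m=|X:D|$.

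\medskip\noindent\emph{Case 1: all prime divisors of $m$ are less than $n-2w$.}
Let $\beta$ be the trivial character if $\lambda=1$, and a basic spin character otherwise. In both cases its label is $(n)$. Let $\kappa$ be the natural permutation character.

Each prime power dividing $m$ divides a cycle length of $h$. So $\kappa_{\langle h\rangle}$ contains every linear character of $\langle h\rangle$ of prime power order, including the trivial one, and $(\kappa^w)_{\langle h\rangle}$ contains all linear characters. Consequently some irreducible constituent $\chi$ of $\beta\kappa^w$ lies over $\delta$.

Multiplication by $\kappa$ is restriction to $\widetilde S_{n-1}$ followed by induction, and by the branching rules this moves at most one box. Hence the label $\mu$ of $\chi$ satisfies $\mu_1-\mu_2\geq n-2w$. The numbers $1,\dots,n-2w-1$ are therefore hook lengths, or bar lengths, in the first row of $\mu$. Thus $(n-2w-1)!$ divides $2^{\lfloor n/2\rfloor}B(\chi)$.

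In particular every odd prime $\ell$ dividing $m$ divides $B(\chi)$. If moreover $\ell^2$ divides $m$, then $\ell\leq\sqrt n$, and for large $n$
\[v_\ell(B(\chi))\geq\lfloor(n-2w-1)/\sqrt n\rfloor\geq\log_2n\geq v_\ell(m).\]
Finally $v_2(B(\chi))\geq n/2-O(\sqrt n)\geq2+\log_2n$. So $4m$ divides $B(\chi)$.

\medskip\noindent\emph{Case 2: some prime $t\geq n-2w$ divides $m$.}
Then $t>n/2$, so $h$ has a cycle of length $t$. The other $w-1$ primes have sum at most $n-t\leq2w$. This forces $w\leq3$, hence $n-t\leq6$, and $m$ divides $60t$.

Let $y\in D$ have order $t$. The conjugates of $y$ under $\widetilde S_n$ which lie in $D$ are exactly $y,y^2,\dots,y^{t-1}$. So the value at $y$ of the character of $\widetilde S_n$ induced from $\delta$ is a positive multiple of $\sum_{i=1}^{t-1}\delta(y)^i\in\{t-1,-1\}$. Hence there is $\chi\in\Irr(\widetilde S_n|\delta)$ with $\chi(y)\neq0$. This character does not have $t$-defect zero, so $t$ divides $B(\chi)$, and the label $\mu$ of $\chi$ has a hook or bar of length $t$. It remains to show that $240$ divides $B(\chi)$.

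In the case of a hook we may assume, transposing $\mu$ if necessary, that its arm has length $a\geq(t-1)/2$. At most six boxes lie outside the hook, so the row below the arm has at most seven boxes. Hence $(a-6)!$ divides $B(\chi)$.

In the case of a bar we have $\mu_1+\mu_2\geq t\geq n-6$, so $l\leq5$. Then (\ref{bar}) gives $v_\ell(B(\chi))\geq n/4-O(\log n)$ for $\ell=2,3,5$.

In both cases $240$ divides $B(\chi)$ for large $n$.
\end{proof}

\section{Regular characters of groups of Lie type}

Excluding finitely many groups, we may assume that $X=\bG^F$, where $\bG$ is a simple, simply connected algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. Let $r$ be the rank of $\bG$, let $N$ be its number of positive roots, and let $q$ be defined by $|X|_p=q^N$. Thus $q$ is irrational for the Suzuki and Ree groups.

Let $d_0$ be the least dimension of a non-central conjugacy class of $\bG$. It is well known that
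\begin{equation}\label{d0}
d_0\geq2r,\qquad\text{and}\quad d_0=6\ \text{ in type }G_2.
\end{equation}
For a non-central semisimple element the inequality holds because the roots which are non-trivial on it span the whole root space. For unipotent elements see \cite{LS}.

An irreducible character of $X$ is \emph{regular} if it is a constituent of a Gelfand--Graev character. Let $\bT$ be an $F$-stable maximal torus, $T=\bT^F$ and $\varphi\in\Irr(T)$. We write $\Reg(\varphi)$ for the set of regular characters with non-zero multiplicity in the Deligne--Lusztig character $R_{\bT}^{\bG}(\varphi)$. Let $t$ be the semisimple element of the adjoint dual group $\bG^*$ corresponding to $\varphi$, and let $C$ be the finite group of rational points of $C^\circ_{\bG^*}(t)$. It contains a torus dual to $T$, so $|T|$ divides $|C|$.

We need the following facts (\cite{DL}, \S10 and \cite{Ca}, \S8.4 for groups with connected centre, and \cite{DM}, Chapter 14 in general). The set $\Reg(\varphi)$ is a single orbit under the diagonal automorphisms of $X$. Its members $\psi$ lie over $\varphi_Z$, and
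\begin{equation}\label{deg}
|\Reg(\varphi)|\cdot\psi(1)=\frac{|X|_{p'}}{|C|_{p'}}\cdot|C|_p .
\end{equation}
In particular $|\Reg(\varphi)|\leq r+1$. The order formulas give $|X|_{p'}\geq(q-1)^rq^N$ and $|C|_{p'}\leq(q+1)^r|C|_p$. Therefore
\begin{equation}\label{low}
\psi(1)\geq\frac{q^N}{r+1}\left(\frac{q-1}{q+1}\right)^r.
\end{equation}

Write $D=Z\langle su\rangle$, where $s$ and $u$ are commuting semisimple and unipotent elements, so that $D_{p'}=Z\langle s\rangle$. The group $\mathbf L=C_{\bG}(s)$ is connected reductive. From now on $\bT$ is an $F$-stable maximal torus in an $F$-stable Borel subgroup of $\mathbf L$. Then $D_{p'}\leq T$.

\begin{prop}\label{exist}
Assume $q^r\geq\dim\bG$. Let $\delta'\in\Irr(D_{p'}|\lambda)$, and suppose that $\delta'\neq1$ or $u=1$. Then there are an extension $\varphi\in\Irr(T)$ of $\delta'$ and a character $\psi\in\Reg(\varphi)$ which satisfies (\ref{div}).
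\end{prop}
\begin{proof}
The automorphism $\alpha$ is induced by a bijective endomorphism of $\bG$ commuting with $F$ (\cite{GLS}, \S2.5). This endomorphism maps $s$ into $sZ$, so it stabilizes $\mathbf L$. The torus $\bT$ is unique up to conjugacy in $\mathbf L^F$. After composing with conjugation by an element of $\mathbf L^F$, which changes the action neither on $\Irr(X)$ nor on $D_{p'}$, we may therefore assume that $\bT$ is stabilized. Deligne--Lusztig induction is compatible with such endomorphisms (\cite{DM}, 13.22), so $\Reg(\varphi)^\alpha=\Reg(\varphi^\alpha)$ for all $\varphi\in\Irr(T)$.

The character $\delta'$ is $\alpha$-invariant, since it differs from the restriction of $\delta$ by a character of $D_{p'}/Z$. By Lemma \ref{orbit} it has an extension $\varphi$ to $T$ such that $b=o_\alpha(\varphi)$ divides $|T:D_{p'}|$.

Now $\alpha^b$ permutes $\Reg(\varphi)$, and it normalizes the abelian transitive group induced on this set by the diagonal automorphisms. A second application of Lemma \ref{orbit} gives $\psi\in\Reg(\varphi)$ with $o_\alpha(\psi)$ dividing $b\,|\Reg(\varphi)|$. By (\ref{deg}), and since $|T|$ divides $|C|_{p'}$, the number $\psi(1)o_\alpha(\psi)$ divides
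\[|X:D|_{p'}\cdot|C|_p .\]
It remains to show that $o(u)$ divides $|X|_p/|C|_p$.

Suppose $u\neq1$. Then $\varphi\neq1$, so $t$ is non-central in $\bG^*$. By (\ref{d0}), applied to $\bG^*$, the number $|X|_p/|C|_p$ is a power of $p$ which is at least $q^r\geq\dim\bG$. The Jordan form of $u$ in the adjoint representation shows that $o(u)$ divides every such power.
\end{proof}

The hypothesis $q^r\geq\dim\bG$ fails for only finitely many groups. A character $\delta'\neq1$ exists unless $\lambda=1$ and $D_{p'}=Z$, and that case is covered by Lemma \ref{pcase}. So what is left is to show that the character $\psi$ of Proposition \ref{exist} lies over $\delta$. As it lies over $\lambda$, this will follow from the inequality
\begin{equation}\label{crit}
\sum_{1\neq xZ\in D/Z}|\psi(x)|<\psi(1).
\end{equation}
We prove (\ref{crit}) for $r\geq2$ and $|X|$ large, and treat $r=1$ directly.

\section{Proof for the classical groups of large rank}

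We use the uniform character bound of Larsen and Tiep (\cite{LT}, Theorem A).

\begin{theorem}[\textbf{Larsen--Tiep}]\label{lt}
There is an absolute constant $c_1>0$ such that
\[|\psi(x)|\leq\psi(1)^{1-c_1\log_{|X|}|x^X|}\]
for all finite quasisimple groups $X$ of Lie type, all $\psi\in\Irr(X)$ and all $x\in X$.
\end{theorem}

Let $X$ be classical with natural module $V$, where for type $B_r$ in characteristic $2$ we use the isomorphic symplectic group. The \emph{support} $\nu(x)$ of $x\in X$ is the codimension of a largest eigenspace of $x$ on $V$ over the algebraic closure. It is positive for $x\notin Z$. By the standard estimates for class sizes (see \cite{LSS} and \cite{LT}), there is an absolute constant $c_2>0$ such that for large $r$
\begin{equation}\label{class}
|x^X|\geq q^{c_2r\nu(x)}.
\end{equation}

\begin{prop}\label{large}
There is $r_0$ such that (\ref{crit}) holds for all $q$ whenever $r\geq r_0$.
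\end{prop}
\begin{proof}
For large $r$ we have $N\geq r^2/2$, and (\ref{low}) yields $\psi(1)\geq|X|^{1/3}$. By Theorem \ref{lt} and (\ref{class}),
\[|\psi(x)|/\psi(1)\leq|x^X|^{-c_1/3}\leq q^{-c_1c_2r\nu(x)/3}.\]

We claim that the order of $xZ$ is at most $q^{4\nu}$, where $\nu=\nu(x)\geq1$. The ground field of $V$ has at most $q^2$ elements, so an invertible matrix whose minimal polynomial has degree $e$ has order less than $q^{2e}$. This proves the claim if $2\nu\geq\dim V$. Otherwise the eigenvalue $\zeta$ belonging to the largest eigenspace is unique, and so lies in the ground field. Then $\zeta^{-1}x-1$ has rank $\nu$, and the minimal polynomial of $\zeta^{-1}x$ has degree at most $\nu+1\leq2\nu$. The claim follows.

A cyclic group has at most $M^2$ elements of order at most $M$. So $D/Z$ has at most $q^{8\nu}$ elements of support $\nu$, and the left-hand side of (\ref{crit}) is at most
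\[\psi(1)\sum_{\nu\geq1}q^{(8-c_1c_2r/3)\nu}.\]
For large $r$ this is less than $\psi(1)$, uniformly in $q\geq2$.
\end{proof}

\section{Proof for the groups of bounded rank}

\begin{prop}\label{bounded}
Fix $r\geq2$. Then (\ref{crit}) holds for all sufficiently large $q$.
\end{prop}
\begin{proof}
All implied constants depend only on $r$. By (\ref{low}) we have $\psi(1)\gg q^N$. Let $d(x)$ be the dimension of the $\bG$-class of $x$. Centralizers in $\bG$ have boundedly many components, so $|\psi(x)|^2\leq|C_X(x)|\ll q^{2N+r-d(x)}$. Hence
\begin{equation}\label{ratio}
|\psi(x)|/\psi(1)\ll q^{(r-d(x))/2}.
\end{equation}

We sort the elements $x=x_sx_u$ of $D\setminus Z$ into boundedly many \emph{types}, according to the root system $\Psi$ of $C_{\bG}(x_s)$ with respect to $\bT$, and according to whether $x_u=1$. Let $i=r-\mathrm{rank}\,\Psi$. Put $e=i$ if $x_u=1$, and $e=i+1$ otherwise.

For given $\Psi$, the element $x_s$ lies in a fixed $F$-stable subgroup of $\bT$ of dimension $i$ with boundedly many components. Moreover $o(u)<p\dim\bG\ll q$. So each type consists of $O(q^e)$ elements.

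Next we claim that
\[d(x)\geq d_0+2(e-1).\]
This is clear if $i=0$. If $i\geq1$, then $C_{\bG}(x_s)$ lies in a Levi subgroup of semisimple rank $r-i$. This is joined to a maximal Levi subgroup by a chain of $i-1$ steps, each of which raises the dimension by at least $2$. A maximal Levi subgroup is a centralizer, so $d(x_s)\geq d_0+2(i-1)$. If $x_u\neq1$, then $d(x)\geq d(x_s)+2$, and the claim follows.

By (\ref{ratio}), each type therefore contributes $O(q^{1+(r-d_0)/2})\,\psi(1)$ to the sum in (\ref{crit}). By (\ref{d0}) the exponent is negative if $r\geq3$, and also in type $G_2$. Two root systems remain.

\begin{itemize}
\item $A_2$. Here $X=SL_3(q)$ or $SU_3(q)$, and $\psi(1)\gg q^3$. By the character tables \cite{SF}, all irreducible characters have values $O(q)$ on non-central elements, and $O(1)$ on regular elements with non-central semisimple part. Always $e\leq2$, and the elements with $e=2$ are of the second kind. So the sum in (\ref{crit}) is $O(q^2)$.

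\item $B_2$. Again $e\leq2$. If $e=0$ then $d(x)\geq4$. If $e=2$ then $x$ is regular and $d(x)=8$. If $e=1$ then $d(x)\geq6$, unless $x_s\in Z$ and $d(x_u)=4$. By (\ref{ratio}), all elements apart from these last ones together contribute $O(q^{-1})\,\psi(1)$.

There are $O(p)$ elements left. If $p=2$, they also contribute $O(q^{-1})\,\psi(1)$ by (\ref{ratio}). If $p$ is odd, then up to sign they are transvections of $X=Sp_4(q)$. On these all irreducible characters have values $O(q^{5/2})$, by \cite{Sr}. Their contribution is thus $O(q^{7/2})$, whereas $\psi(1)\gg q^4$.\qedhere
\end{itemize}
\end{proof}

In rank one the inequality (\ref{crit}) can fail, and we have to choose $\delta'$ with more care.

\begin{prop}\label{sl2}
$PSL_2(q)$ is admissible for $q\geq5$, $q\neq9$.
\end{prop}
\begin{proof}
Here $X=SL_2(q)$, and Proposition \ref{exist} is available.

Suppose first that $s\in Z$. Then $D=Z\times\langle u\rangle$ with $u^p=1$, and $T$ is split. By Lemma \ref{pcase} we may assume $\lambda\neq1$, and we take $\delta'=\lambda$. The resulting $\psi$ is a constituent of a character induced from a linear character of a Borel subgroup, so $1$ is an eigenvalue of $u$ in $\psi$. If $u\neq1$, there is also a non-trivial eigenvalue, because $\psi$ is faithful. Hence some Galois conjugate of $\psi$ lies over $\delta$, and it still satisfies (\ref{div}).

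Now let $s\notin Z$. Then $u=1$, and $T=C_X(s)$ is cyclic of order $q\mp1$. If $T$ is split, take $\delta'=\delta$. Then $\psi_T$ contains $\varphi$ by Frobenius reciprocity, so $\psi$ lies over $\delta$.

Finally let $|T|=q+1$, and let $\Sigma$ be the sum of the characters in $\Irr(T|\lambda)$. For $\varphi\in\Irr(T|\lambda)$ and $\psi\in\Reg(\varphi)$, the character table of $SL_2(q)$ gives
\[\psi_T=\begin{cases}
|Z|\,\Sigma-\varphi-\overline\varphi&\text{if }\varphi^2\neq1,\\
|Z|\,\Sigma-\varphi&\text{if }\varphi=1,\\
\Sigma-\varphi&\text{if }o(\varphi)=2.
\end{cases}\]
So $\psi_T$ misses at most one member of $\Irr(T|\lambda)$ if $q$ is odd, and at most two if $q$ is even.

If $D<T$, then $\delta$ has at least two extensions to $T$, and at least three if $q$ is even. So the choice $\delta'=\delta$ works. If $D=T$, choose $\delta'\in\Irr(T|\lambda)$ with $\delta'^{\,2}\neq1$, and for even $q$ also with $\delta'\neq\delta,\overline\delta$. This is possible since $q\geq5$. Then $\varphi=\delta'$, and the first line of the formula shows that $\psi_T$ contains $\delta$.
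\end{proof}

Propositions \ref{alt}, \ref{exist}, \ref{large}, \ref{bounded} and \ref{sl2}, together with Lemma \ref{pcase}, cover all but finitely many simple groups. This proves Theorem \ref{simple}, and with it Theorem \ref{main} and Corollary \ref{cor}.

\end{document}
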